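\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\oo}{\tilde{\omega}}
\newcommand{\os}{\tilde{\sigma}}
\newcommand{\from}{\colon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Derivations of Beurling algebras]
{A short proof of Samei's theorem on derivations of Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 43A20, 47B47.}
\keywords{Beurling algebras, derivations, augmentation character, weak amenability, 2-weak amenability}

\begin{document}

\begin{abstract}
Let $\sg\leq\om$ be weights on a locally compact abelian group $G$. Samei proved that continuous derivations from $L^1_\om(G)$ into symmetric Banach $L^1_\sg(G)$-modules vanish if the Beurling algebra with weight $\om(t)\sg(-t)$ has no non-zero continuous point derivation at the augmentation character. We prove this in half a page by applying the Leibniz rule to the translates of one function. The proof uses no tensor products, measure algebras or factorization theorems, and it treats all modules at once. We then recover the criteria for weak and 2-weak amenability, and give a weight on $\Z$ for which a related conjecture of Dales and Lau fails.
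\end{abstract}

\maketitle

A commutative Banach algebra $A$ is {\it weakly amenable} if zero is the only continuous derivation from $A$ into $A^*$, and {\it 2-weakly amenable} if the same holds with $A^{**}$ in place of $A^*$. For Beurling algebras on abelian groups, the study of the first property goes back to Bade, Curtis and Dales \cite{BCD} and to Gr{\o}nb{\ae}k \cite{G}, who settled the discrete case. The second was taken up by Dales and Lau \cite{DL} and by Ghahramani and Zabandan \cite{GZ}.

Samei derived criteria for both properties from one result \cite[Theorem 4.5]{S}. For weights $\sg\leq\om$ and $\os(t)=\sg(-t)$, it says that continuous derivations from $L^1_\om(G)$ into symmetric Banach $L^1_\sg(G)$-modules vanish as soon as the continuous point derivations of $L^1_{\om\os}(G)$ at the augmentation character do. His proof develops vector-valued Beurling algebras in order to compare the augmentation ideal with the kernel of the product map $L^1_\om(G)\widehat{\otimes}X\to X$. This settles duals of essential modules, and a further reduction gives the general case.

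The simplest earlier argument that we know is due to Zhang \cite[Theorems 3.1 and 4.1]{Z}, who treats the first and second duals of $L^1_\om(G)$. Following Johnson \cite{J}, he extends a derivation $D$ to the measure algebra $M_\om(G)$, and he observes that $t\mapsto\delta_{-t}\cdot D(\delta_t)$ is additive. To return to $L^1_\om(G)$, he uses Cohen's factorization theorem to show that the extension is continuous from the strong operator topology to the weak$^*$ topology, and he shows that the point masses span a strongly dense subspace. For the second dual he must also split off the essential part of the module.

The purpose of this paper is to prove Samei's theorem, in full, with none of these steps. We fix a compactly supported continuous function $f$, with translates $f_t$, and consider
$$P(t)=(f*f_{-t})\cdot D(f_t).$$
This is defined in every module. One use of the Leibniz rule shows that $P-P(0)$ is additive, so the hypothesis makes $P$ constant, and two more uses give $D=0$. The idea of extracting an additive function from a derivation belongs to the earlier work \cite{G,Z}. Zhang also writes his function in terms of translates, by a formula similar to that for $P$, when he checks its continuity. What is new is that such a formula can serve as the definition: both the additivity and the vanishing of $D$ follow from it directly, so neither $D$ nor the module has to be extended.

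The whole proof is in Sections \ref{S:prelim} and \ref{S:main}. In Sections \ref{S:weak} and \ref{S:2-weak} we deduce Samei's theorems on weak and 2-weak amenability. Section \ref{S:example} gives an example showing that the second weight cannot be left out of the criterion for 2-weak amenability.

\section{Preliminaries}\label{S:prelim}

Throughout, $G$ is a locally compact abelian group, written additively. A {\it weight} is a continuous function $\om\from G\to(0,\infty)$ with $\om(0)=1$ and $\om(s+t)\leq\om(s)\om(t)$. We put $\oo(t)=\om(-t)$. The {\it Beurling algebra} $L^1_\om(G)$ is the convolution algebra with norm $\|f\|_\om=\int_G|f(t)|\om(t)\,dt$. The compactly supported continuous functions form a dense subalgebra $C_{00}(G)$.

Weights are multiplied pointwise, but for elements of a Beurling algebra, {\it $fg$ and $f^n$ always denote convolution products}. We write $f_t(s)=f(s-t)$, so that
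\begin{equation}\label{E:shift}
f_sf_t=(f^2)_{s+t}\qquad(s,t\in G).
\end{equation}

A {\it Banach module} over a commutative Banach algebra $A$ means, as in \cite{S}, a symmetric Banach $A$-bimodule $X$. A {\it derivation} is a linear map $D\from A\to X$ with $D(fg)=f\cdot D(g)+g\cdot D(f)$. If $\om\geq1$, then $\varphi(f)=\int_Gf(t)\,dt$ is the {\it augmentation character} of $L^1_\om(G)$. We write $\mathcal{Z}^1(L^1_\om(G),\C_\varphi)$ for the space of continuous {\it point derivations} at $\varphi$, that is, of continuous linear functionals $d$ with $d(fg)=\varphi(f)d(g)+\varphi(g)d(f)$.

We need three standard facts about translation.

\begin{lem}\label{L:basic}
Let $\om$ be a weight on $G$, and let $f,g\in C_{00}(G)$. Then, in $L^1_\om(G)$:\\
{\rm (i)} the map $t\mapsto f_t$ is continuous, and $\|f_t\|_\om\leq\om(t)\|f\|_\om$;\\
{\rm (ii)} $fg$ lies in the closed linear span of $\{f_t\mid t\in G\}$;\\
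{\rm (iii)} for each $n\in\N$, $g$ lies in the closure of $\{e^ng\mid e\in C_{00}(G)\}$.
\end{lem}

\begin{proof}
Part (i) follows from the uniform continuity of $f$ and the submultiplicativity of $\om$. Part (ii) follows from the formula $fg=\int_Gg(t)f_t\,dt$. For (iii), let $U$ be a neighborhood of $0$. Choose $e\geq0$ in $C_{00}(G)$ with integral $1$ and with support so small that $e^n$ vanishes outside $U$. The same formula gives $\|e^ng-g\|_\om\leq\sup_{t\in U}\|g_t-g\|_\om$, which tends to $0$ as $U$ shrinks.
\end{proof}

\section{Derivations and the augmentation character}\label{S:main}

If $\sg\leq\om$ are weights, then $L^1_\om(G)\subseteq L^1_\sg(G)$ and $\om\os\geq\sg\os\geq1$. The following is \cite[Theorem 4.5]{S}, without the assumption $\om\geq1$ made there.

\begin{thm}\label{T:main}
Let $\sg\leq\om$ be weights on $G$ with $\mathcal{Z}^1(L^1_{\om\os}(G),\C_\varphi)=\{0\}$, and let $X$ be a Banach $L^1_\sg(G)$-module. If $D\from L^1_\om(G)\to X$ is a continuous derivation, then $D=0$.
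\end{thm}

\begin{proof}
Fix $f\in C_{00}(G)$, and put
$$P(t)=ff_{-t}\cdot D(f_t)\qquad(t\in G).$$
By Lemma \ref{L:basic}(i), $P$ is continuous and $\|P(t)\|\leq C\sg(-t)\om(t)$ for some constant $C$. The Leibniz rule and \eqref{E:shift} give
$$f_{-s-t}\cdot D(f_sf_t)=f_{-s-t}f_t\cdot D(f_s)+f_{-s-t}f_s\cdot D(f_t)=P(s)+P(t).$$
The left side depends only on $s+t$, so $P(s)+P(t)=P(s+t)+P(0)$.

Thus, for each $\lambda\in X^*$, the continuous function $a(t)=\lambda(P(t)-P(0))$ is additive, and it is bounded by a multiple of $\om\os$. Hence $d(h)=\int_Gh(t)a(t)\,dt$ is a continuous functional on $L^1_{\om\os}(G)$, and
$$d(hk)=\int_G\int_Gh(s)k(t)\,[a(s)+a(t)]\,ds\,dt=\varphi(k)d(h)+\varphi(h)d(k).$$
By hypothesis $d=0$, and so $a=0$. Since $\lambda$ was arbitrary, $P$ is constant.

Letting $f_t$ act on both sides of $P(t)=P(0)$, we see that
$$f^3\cdot D(u)=f^2u\cdot D(f)$$
holds for $u=f_t$. Both sides are linear and continuous in $u\in L^1_\om(G)$. By Lemma \ref{L:basic}(ii) we may therefore take $u=fg$ with $g\in C_{00}(G)$, and expanding $D(fg)$ leaves
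$$f^4\cdot D(g)=0.$$
In particular $f^4\cdot D(f)=0$. Consequently, for all $f,g\in C_{00}(G)$,
$$D(f^5g)=f^5\cdot D(g)+5gf^4\cdot D(f)=0.$$
The elements $f^5g$ are dense in $L^1_\om(G)$ by Lemma \ref{L:basic}(iii). Hence $D=0$.
\end{proof}

\section{Weak amenability}\label{S:weak}

The hypothesis of Theorem \ref{T:main} can be checked by means of the following familiar fact.

\begin{lem}\label{L:point}
Let $\om\geq1$ be a weight on $G$ with $\mathcal{Z}^1(L^1_\om(G),\C_\varphi)\neq\{0\}$. Then there is a non-zero continuous additive function $a\from G\to\C$ such that $a/\om$ is bounded.
\end{lem}

\begin{proof}
Let $d\neq0$ be a continuous point derivation at $\varphi$. Choose $f\in C_{00}(G)$ with $\varphi(f)=1$, and put $a(t)=d(f_t)-d(f)$. By Lemma \ref{L:basic}(i), $a$ is continuous and $a/\om$ is bounded. It is additive because $d(f_s)+d(f_t)=d(f_sf_t)$ depends only on $s+t$. If $a=0$, then $d(u)=\varphi(u)d(f)$ for $u=f_t$, and hence for $u=fg$ with $g\in C_{00}(G)$. This says that $d(g)=0$ for all such $g$, a contradiction.
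\end{proof}

We now obtain \cite[Theorem 5.2]{S}.

\begin{cor}\label{C:weak}
Let $\om$ be a weight on $G$ with $\inf_{n\in\N}\om(nt)\om(-nt)/n=0$ for each $t\in G$. Then all continuous derivations from $L^1_\om(G)$ into Banach $L^1_\om(G)$-modules vanish. In particular, $L^1_\om(G)$ is weakly amenable.
\end{cor}

\begin{proof}
If $a$ is additive and $|a|\leq C\om\oo$, then $|a(t)|\leq C\om(nt)\om(-nt)/n$ for all $n$, so $a=0$. By Lemma \ref{L:point}, applied to $\om\oo$, we may use Theorem \ref{T:main} with $\sg=\om$.
\end{proof}

\section{2-weak amenability}\label{S:2-weak}

Corollary \ref{C:weak} covers compact groups, so we assume that $G$ is not compact. Let $\om\geq1$ be a weight, and put
$$A=L^1_\om(G),\qquad r_t(s)=\frac{\om(t+s)}{\om(t)},\qquad \om_1(s)=\limsup_{t\to\infty}r_t(s).$$
The algebra $A$ acts on $A^*=L^\infty_{1/\om}(G)$ by $(f\cdot\psi)(t)=\int_Gf(s)\psi(t+s)\,ds$. Let $N$ be the space of compactly supported elements of $A^*$, and let $Y=N^\perp\subseteq A^{**}$.

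The next lemma adapts \cite[Lemma 6.2]{S} and an argument of Dales and Lau \cite[proof of Theorem 13.1]{DL}. It uses the Singer--Wermer theorem \cite{SW}: a continuous derivation from a commutative semisimple Banach algebra into itself is zero.

\begin{lem}\label{L:bidual}
With the above notation:\\
{\rm (i)} $\om_1$ is a weight, and $\om_1\leq\om$;\\
{\rm (ii)} $Y$ is a closed $A$-submodule of $A^{**}$, and its action extends to make it a Banach $L^1_{\om_1}(G)$-module;\\
{\rm (iii)} every continuous derivation $D\from A\to A^{**}$ takes its values in $Y$.
\end{lem}

\begin{proof}
(i) We have $r_t(s+u)=r_t(s)r_{t+s}(u)$ and $1/\oo\leq r_t\leq\om$. Hence $\om_1$ is submultiplicative, $1/\oo\leq\om_1\leq\om$, and the family $\{r_t\}$ is equicontinuous. The functions $\rho_K=\sup_{t\notin K}r_t$, for $K\subseteq G$ compact, are then equicontinuous as well, and they decrease pointwise to $\om_1$. So $\om_1$ is continuous, and the convergence is uniform on compact sets.

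(ii) Let $f\in C_{00}(G)$. Then $f\cdot N\subseteq C_{00}(G)\subseteq N$, so $f\cdot Y\subseteq Y$. An element $y\in Y$ annihilates the restriction of $f\cdot\psi$ to any compact set $K$, whence
$$|\la f\cdot y,\psi\ra|\leq\|y\|\sup_{t\notin K}\frac{|(f\cdot\psi)(t)|}{\om(t)}
\leq\|y\|\,\|\psi\|\int_G|f(s)|\rho_K(s)\,ds\qquad(\psi\in A^*).$$
Letting $K$ increase gives $\|f\cdot y\|\leq\|f\|_{\om_1}\|y\|$. The assertion follows by density.

(iii) Let $R\from A^{**}\to C_{0,1/\om}(G)^*=M_\om(G)$ be the restriction map, where $C_{0,1/\om}(G)$ is the closure of $C_{00}(G)$ in $A^*$. Then $R\circ D$ is a continuous derivation. It maps products into the closed ideal $A$ of $M_\om(G)$, and so by density it maps $A$ into $A$. The Fourier transform is injective on $A\subseteq L^1(G)$, so $A$ is semisimple and $R\circ D=0$. For $f,g\in C_{00}(G)$ and $\psi\in N$, it follows that
$$\la D(fg),\psi\ra=\la D(g),f\cdot\psi\ra+\la D(f),g\cdot\psi\ra=0.$$
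By density, $D(A)\subseteq Y$.
\end{proof}

The following theorem contains \cite[Theorems 6.3 and 6.4]{S}. The weight $\sg_\om$ used there is equivalent to $\om_1$, so it defines the same algebras. (The tilde in (i) is absent from the statement of \cite[Theorem 6.3]{S}, but appears in its proof and in the introduction of that paper.)

\begin{thm}\label{T:2-weak}
Let $\om\geq1$ be a weight on $G$. Then:\\
{\rm (i)} if $\mathcal{Z}^1(L^1_{\om\oo_1}(G),\C_\varphi)=\{0\}$, then $L^1_\om(G)$ is $2$-weakly amenable;\\
{\rm (ii)} if $\om_1$ is bounded, then $L^1_\om(G)$ is $2$-weakly amenable if and only if $\mathcal{Z}^1(L^1_\om(G),\C_\varphi)=\{0\}$.
\end{thm}

\begin{proof}
(i) By Lemma \ref{L:bidual}, this is Theorem \ref{T:main} with $\sg=\om_1$ and $X=Y$.

(ii) Since $\om_1\oo_1\geq1$, the weight $\om_1$ is also bounded away from zero. Thus $\om\oo_1$ is equivalent to $\om$, and sufficiency follows from (i).

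Conversely, suppose that $\mathcal{Z}^1(A,\C_\varphi)\neq\{0\}$, and take $a$ from Lemma \ref{L:point}. The formula $(\partial h)(t)=a(t)h(t)$ defines a continuous derivation from $A$ into $L^1(G)=L^1_{\om_1}(G)$. Choose a non-zero $k\geq0$ in $C_{00}(G)$ with support in $\{t\mid a(t)\neq0\}$, so that $k\in\partial(A)$. Let $y$ be a weak$^*$ cluster point of the bounded family $k_t/\om(t)$ as $t\to\infty$. Then $y\in Y$, and $h\mapsto(\partial h)\cdot y$ is a continuous derivation from $A$ into $Y$. Regarding $\om$ as an element of $A^*$, we have
$$\la k\cdot y,\om\ra\geq\inf_{t\in G}\int_G(k*k)(s)r_t(s)\,ds\geq\int_G\frac{(k*k)(s)}{\om(-s)}\,ds>0.$$
So this derivation is not zero.
\end{proof}

\section{A weight on the integers}\label{S:example}

Dales and Lau conjectured that $L^1_\om(G)$ is 2-weakly amenable whenever $\om\geq1$ and $\inf_n\om(nt)/n=0$ for all $t\in G$ (see \cite{DL} and the introductions of \cite{S,Z}). By Lemma \ref{L:point}, this would follow if the factor $\oo_1$ could be removed from Theorem \ref{T:2-weak}(i). The next example, which we have not seen elsewhere, shows that the conjecture fails.

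\begin{prop}
There is a weight $\om\geq1$ on $\Z$ such that $\om(n)/|n|\to0$ as $|n|\to\infty$ and $l^1_\om(\Z)$ is not $2$-weakly amenable.
\end{prop}

\begin{proof}
Put
$$p(n)=(1+|n|)^{1/2},\qquad q(n)=1+\sup_{k\geq1}\frac{k}{p(n-4^k)},$$
and let $\om(0)=1$ and $\om(n)=\sqrt2\,p(n)q(n)$ for $n\neq0$. The $k$-th term of the supremum is at most $1$ unless $|n-4^k|<4^k/2$, and these intervals are disjoint. Hence $q(n)=O(\log(2+|n|))$, and so $\om(n)/|n|\to0$. For the same reason, $q(4^k+n)=1+k/p(n)$ for fixed $n$ and large $k$. Therefore
\begin{equation}\label{E:peak}
\lim_{k\to\infty}\frac{\om(4^k+n)}{\om(4^k)}=\frac1{p(n)}\qquad(n\in\Z).
\end{equation}

Since $p$ is a symmetric weight, $q(m+n)\leq p(m)q(n)$. If $0<|m|\leq|n|$, then also $p(m+n)\leq\sqrt2\,p(n)$, so
$$\om(m+n)\leq2p(m)p(n)q(n)\leq\om(m)\om(n).$$
Thus $\om$ is a weight.

Let $y\in l^1_\om(\Z)^{**}$ be a weak$^*$ cluster point of the normalized point masses $\delta_{4^k}/\om(4^k)$. By \eqref{E:peak}, $\|\delta_n\cdot y\|\leq1/p(n)$ and $\la\delta_n\cdot y,\om\ra=1/p(n)$. Since $|n|/p(n)\leq\om(n)$, the formula $D(\delta_n)=n\,\delta_n\cdot y$ defines a non-zero continuous derivation from $l^1_\om(\Z)$ into $l^1_\om(\Z)^{**}$.
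\end{proof}

\end{document}
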